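# Global existence in three-dimensional nonlinear thermoelasticity without a null condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that small localized disturbances of any isotropic, heat-conducting thermoelastic medium with nonzero thermal coupling stay smooth for all time in $\mathbb R^3$ and scatter to a free shear wave. We treat the full equations, and impose no null condition and no vanishing condition on the quadratic terms. If $\gamma$ is the coupling constant, data of size $c/\log(1/|\gamma|)$ are admissible as $\gamma\to0$. A blow-up theorem shows that this order is optimal.

## 1. Introduction

### The equations

Let $u$ be the displacement of a homogeneous body of unit density filling $\mathbb R^3$. Put $G=\nabla u$ and $v=u_t$, and let $\Theta_0+\theta$ be the temperature. With smooth free energy $\psi(G,\theta)$ and conductivity $K(G,\theta)$, the equations of motion are

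$$u_{tt}=\operatorname{div}\psi_G,\qquad -(\Theta_0+\theta)\,\partial_t\psi_\theta=\operatorname{div}(K\nabla\theta).\tag{1}$$

Frame indifference and isotropy imply

$$\psi(QGQ^T,\theta)=\psi(G,\theta),\qquad Q\in SO(3).\tag{2}$$

Hence $\psi_{G\theta}(0)=-\gamma I$, and the linear part of $\operatorname{div}\psi_G$ is
$$c_2^2\Delta u+(c_1^2-c_2^2)\nabla\operatorname{div}u-\gamma\nabla\theta .$$
We assume (2) and the usual stability conditions: $c_1,c_2>0$, $\psi_{\theta\theta}(0)<0$, and $K$ symmetric positive definite.

Choose the unit of temperature so that $\psi_{\theta\theta}(0)=-1$. Then (1) is a special case of

$$u_{tt}=\operatorname{div}\psi_G,\qquad \theta_t=\operatorname{div}(k\nabla\theta)-b:\nabla v+q[\nabla(G,\theta),\nabla\theta].\tag{3}$$

Here $k,b,q$ are smooth functions of $(G,\theta)$, $k$ is symmetric positive definite, $b(0)=\gamma I$, and $q$ is a bilinear form. We work with (3). No isotropy is required of $k,b,q$.

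Write $U=(G,v,\theta)$. A *solution* is a function $U\in C(I;H^6)$ satisfying (3) and $|U|\le\delta$, where $\delta$ is a small radius fixed by the material. We take data $U_0=(\nabla u_0,u_1,\theta_0)$ and use the norms
$$\|U_0\|_{X^m}=\sum_{|\alpha|\le m}\|\Lambda^\alpha U_0\|_{L^2},\qquad \Lambda=(\nabla,\;x\wedge\nabla,\;x\cdot\nabla).$$
Finally, set
$$\nu=D_G^3\psi(0)[\omega\otimes\omega,\omega\otimes\omega,\omega\otimes\omega],$$
which is independent of the unit vector $\omega$. Pressure waves are *genuinely nonlinear* if $\nu\ne0$.

### Previous results

In one dimension, heat conduction damps every mode and small solutions are global; see Hrusa and Tarabek [3]. In three dimensions shear waves are not damped at all, so the Shizuta–Kawashima condition [12] fails. The known results for the Cauchy problem restrict the quadratic terms.

- Racke [10] proved global existence for cubic nonlinearities together with one quadratic temperature term.
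- Ponce and Racke [9] allowed quadratic terms, but not purely elastic ones. Racke [11] gave examples with quadratic terms in which plane waves blow up.
- Xu and Zhou [16] allowed purely elastic quadratic terms in the quadratic truncation of (1). They assume a null condition: the term $|\operatorname{curl}u|^2\operatorname{div}u$ must be absent from the stored energy. They also impose $L^{6/5}$ conditions on the data. To our knowledge this is the best previous result.

For pure elasticity, John proved almost global existence [5], and blow-up when $\nu\neq0$ [4]. Sideris [13, 14] and Agemi [1] proved global existence when $\nu=0$.

### Results

**Theorem 1.** *There are constants $c_0,C>0$ with the following property. Let $\|U_0\|_{X^6}\le\varepsilon$ and $\|U_0\|_{X^8}\le M$, with $M\geq1$. Assume one of:*

- **(a)** $\gamma\ne0$ *and* $\varepsilon\log(2+M/|\gamma|)\le c_0$;
- **(b)** $\nu=0$, $c_1\ne c_2$, *and* $\varepsilon\log(2+M)\le c_0$.

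*Then (3) has a unique global solution, and*
$$\|U(t)\|_{H^6}+(1+t)^{3/4}\|U(t)\|_{L^\infty}+(1+t)\|\nabla U(t)\|_{L^\infty}\le C\varepsilon .$$
*If $\gamma\ne0$, then moreover*
$$\|(\nabla\operatorname{div}u,\operatorname{div}v,\nabla\theta)(t)\|_{L^2}\le C\varepsilon|\gamma|^{-1}(1+t)^{-1/2},$$
*and there is a finite-energy, divergence-free solution $u^+$ of $u^+_{tt}=c_2^2\Delta u^+$ such that*
$$\|U(t)-(\nabla u^+,u^+_t,0)(t)\|_{L^2}\to0\qquad(t\to\infty).$$
*The constants depend only on bounds for finitely many derivatives of $\psi,k,b,q$ on a fixed neighbourhood of $0$, and on positive lower bounds for $c_1,c_2,k(0)$ and, in case (b), $|c_1-c_2|$. They are uniform as $\gamma\to0$.*

Case (a) is the main result. It applies to every isotropic material with $\gamma\neq0$. It contains the existence statement of [16], without the null condition, the truncation or the $L^{6/5}$ hypothesis. Case (b) includes the Sideris–Agemi existence theorem.

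To show that the logarithm cannot be removed, take any isotropic stored energy $W(G)$ with $c_1,c_2>0$. With $F=I+G$, $\Theta_0=1$ and $K=I$, consider the materials

$$\psi^\gamma=W(G)-\gamma\theta\big(\operatorname{tr}\sqrt{F^TF}-3\big)+\theta-(1+\theta)\log(1+\theta),\qquad|\gamma|\le1.\tag{4}$$

**Theorem 2.** *Let $\nu\ne0$. There are $u_1\in C_c^\infty$ and $C_1>0$ such that, if $\varepsilon$ is small and $|\gamma|\le e^{-3C_1/\varepsilon}$, then (1), (4) has no solution on $[0,e^{C_1/\varepsilon}]$ with data $(0,\varepsilon u_1,0)$.*

For the family (4), let $\varepsilon_*(\gamma)$ be the supremum of those $\varepsilon$ for which all data with $\|U_0\|_{X^8}\le\varepsilon$ have global solutions. The two theorems give the following dichotomy.

**Corollary.** *If $\nu\ne0$, then $\varepsilon_*(\gamma)\asymp1/\log(1/|\gamma|)$ as $\gamma\to0$. If $\nu=0$ and $c_1\ne c_2$, then $\inf_\gamma\varepsilon_*(\gamma)>0$.*

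### Method

The scaling field $S=t\partial_t+x\cdot\nabla$ turns the evolution into a stationary equation at each time. This idea is due to Klainerman and Sideris [8]; see also Sideris and Thomases [15]. The field $S$ was used for dissipative equations in [6] and [16].

We apply Kawashima's cross multipliers [7, 12] to the *stationary* equation. This replaces the time-weighted energies of [16] and needs only a $t^{-1}$ bound for the nonlinearity in $L^2$, which holds without any null structure. It shows that, in the wave zone, $U$ has the polarization of a shear wave up to an error $O(t^{-5/4})$. On such states the cubic part of $\psi$ vanishes by isotropy, as in [13].

## 2. Preliminaries

Write $\|\cdot\|$ for the $L^2(\mathbb R^3)$ norm, $r=|x|$, $\omega=x/r$ and $\tau=\max(1,t)$. Implicit constants are uniform in the sense of Theorem 1.

### Symmetric form

Let $A_0=\psi_{GG}(0)$ and $k_0=k(0)$. By (2),
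$$A_0G:G=c_2^2|G|^2+(c_1^2-c_2^2)(\operatorname{tr}G)^2+\mu\big(\operatorname{tr}G^2-(\operatorname{tr}G)^2\big)$$
for some $\mu$. The last term is a null Lagrangian, so we may change $\mu$ without changing (3). The eigenvalues of $A_0$ are $c_2^2\pm\mu$ and $3c_1^2-2c_2^2-2\mu$. Taking $\mu$ slightly larger than $-c_2^2$ makes them all positive. We choose $\delta$ so that $\psi_{GG}$ is positive definite for $|U|\le2\delta$.

For $V=(H,w,\vartheta)$, where $H$ is always a gradient, define
$$LV=\big(\nabla w,\ \operatorname{div}(A_0H)-\gamma\nabla\vartheta,\ \operatorname{div}(k_0\nabla\vartheta)-\gamma\operatorname{div}w\big),$$
$$\langle V,V'\rangle=\int (A_0H:H'+w\cdot w'+\vartheta\vartheta'),\qquad \mathcal DV=(\nabla\operatorname{tr}H,\ \operatorname{div}w,\ \nabla\vartheta).$$
Then $\langle LV,V\rangle=-\int k_0\nabla\vartheta\cdot\nabla\vartheta$. System (3) reads $U_t=LU+N$, with $N=(0,f,g+\operatorname{div}h)$ and
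$$f_i=\tilde A_{ijkl}\,\partial_jG_{kl}+\tilde b_{ij}\,\partial_j\theta,\qquad h=(k-k_0)\nabla\theta,\qquad g=B\cdot\nabla U.$$
Here $\tilde A=\psi_{GG}-A_0$, $\tilde b=\psi_{G\theta}+\gamma I$, and $B=B_0(U)+B_1(U)\nabla\theta$ with $B_0(0)=0$.

This is a symmetric hyperbolic–parabolic system, with symmetrizer $\operatorname{diag}(\psi_{GG},I)$ on the $(G,v)$ block. We use the standard local theory [7, Theorem 2.9]: small $H^6$ data have a unique local solution, which continues while its $H^6$ norm stays small. The usual energy estimates give Lipschitz dependence in $L^2$ for $H^6$-bounded solutions on bounded time intervals. They also propagate higher regularity and polynomial weights.

Until the end of Section 6, we take $(u_0,u_1,\theta_0)$, and hence the solution, in the Schwartz class.

### Vector fields

Let $\Omega$ denote the three generators of the rotations
$$(G,v,\theta)(x)\mapsto(QGQ^T,Qv,\theta)(Q^Tx).$$
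They differ from the components of $x\wedge\nabla$ by constant matrices. Thus

$$\partial_jV=\omega_j\partial_rV+O\big(r^{-1}(|V|+|\Omega V|)\big).\tag{5}$$

Let $\Gamma^\alpha$ be a word of length $|\alpha|$ in $\Gamma=(\nabla,\Omega,S)$. Put
$$U_\alpha=\Gamma^\alpha U,\qquad |V|_n=\sum_{|\alpha|\le n}|\Gamma^\alpha V|,\qquad E_m=\big\||U|_m\big\|,\qquad D_m=\big\||\nabla\theta|_m\big\|.$$
Each $G_\alpha$ is a gradient, and $E_m(0)\asymp\|U_0\|_{X^m}$. Below, **$m$ is always $6$ or $8$**.

Let $\hat\Gamma^\alpha$ be the word $\Gamma^\alpha$ with $S$ replaced by $S+1$. Applying it to the equation gives

$$\partial_tU_\alpha=LU_\alpha+N_\alpha+(0,0,\operatorname{div}\ell_\alpha),\qquad N_\alpha=(0,f_\alpha,g_\alpha+\operatorname{div}h_\alpha).\tag{6}$$

Here $f_\alpha=\hat\Gamma^\alpha f$, $g_\alpha=\hat\Gamma^\alpha g$ and $h_\alpha=\Gamma^\alpha h$. The field $\ell_\alpha$ comes from the commutators with $\operatorname{div}(k_0\nabla\,\cdot)$. It is a constant-coefficient linear combination of the $\nabla\theta_\beta$ with $|\beta|<|\alpha|$.

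Sobolev's inequality on the unit ball and on the cylinders $[R,R+1]\times\mathbb S^2$ gives

$$(1+r)|U|_{m-2}\lesssim E_m.\tag{7}$$

From here through Section 5, we consider a solution on $[0,T]$ with $E_6\le\delta_1$, where $\delta_1$ is a small uniform constant. Then $|U|_4\lesssim1$. For smooth $F$ and $n\le8$, the chain rule therefore gives
$$|F(U)-F(0)|_n\lesssim|U|_n,\qquad |F(U)\nabla U|_n\lesssim|U|_n+|\nabla U|_n,\qquad |B|_n\lesssim|U|_n+|\nabla\theta|_n.$$
Define
$$\mathcal P_m=\sum_{i+j\le m,\ j\le m-1}|U|_i\,|\nabla U|_j .$$
By the Leibniz rule,

$$|f|_{m-1}+|g|_{m-1}+|h|_{m-1}\lesssim\mathcal P_m,\qquad |N|_6\lesssim|U|_6|\nabla U|_7.\tag{8}$$

For the second bound, note that in a product $|\nabla U|_i|\nabla U|_j$ with $i+j\le6$, one factor is $O(|U|_4)$.

## 3. Decay from fixed-time estimates

Fix a smooth $0\le\chi_0\le1$, equal to $1$ on $|x|\le1$ and supported in $|x|\le2$. Let
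$$\chi=\chi_0\big(x/(a\tau)\big),\qquad\tilde\chi=\chi_0\big(x/(2a\tau)\big).$$
The small uniform constant $a<\frac12\min(c_1,c_2)$ is fixed in the next proof.

**Lemma 3.** *Let $t\ge1$, and let $V=(H,w,\vartheta)$, $R=(R_1,R_2,R_3)$ and $J$ be Schwartz functions with*

$$tLV+x\cdot\nabla V=R+t(0,0,\operatorname{div}J).\tag{9}$$

*Then*

$$t^{1/2}\big(\|\nabla\vartheta\|+\|\tilde\chi\nabla V\|\big)\lesssim\|V\|+\|R\|+t^{1/2}\|J\|,\tag{10}$$

$$t\|\chi\nabla^2V\|\lesssim\|V\|_{H^1}+\|R\|_{H^1}+t^{1/2}\|\tilde\chi\nabla V\|+t\|\chi\operatorname{div}J\|,\tag{11}$$

$$|\gamma|\,t^{1/2}\|\mathcal DV\|\lesssim\|V\|_{H^1}+\|R\|+t^{1/2}\big(\|\nabla\vartheta\|_{H^1}+\|\operatorname{div}J\|\big).\tag{12}$$

*Proof of (10).* Pair (9) with $V$. Since $\langle x\cdot\nabla V,V\rangle=-\frac32\langle V,V\rangle$, we get
$$t\|\nabla\vartheta\|^2\lesssim\|R\|\|V\|+t\|J\|^2 .$$
Let $\zeta$ be $\chi$ or $\tilde\chi$, so that $r\le4at$ on its support. The first two equations in (9) give
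$$\|\zeta\nabla w\|+\|\zeta\operatorname{div}(A_0H)\|\le 4a\big(\|\zeta\nabla H\|+\|\zeta\nabla w\|\big)+|\gamma|\|\zeta\nabla\vartheta\|+2t^{-1}\|R\|.$$
Since $A_0>0$, Plancherel's theorem gives $\|\nabla X\|\lesssim\|\operatorname{div}(A_0X)\|+\|\operatorname{curl}X\|$ for matrix fields $X$, with the curl taken row by row. Apply this to $X=\zeta H$, use $\operatorname{curl}H=0$, and fix $a$ small enough to absorb the terms with coefficient $4a$. We obtain

$$\|\zeta\nabla V\|\lesssim\|\zeta\nabla\vartheta\|+t^{-1}(\|V\|+\|R\|).\tag{13}$$

This proves (10).

*Proof of (11).* Put $y=t\|\chi\nabla^2V\|$. The derivative $\partial_jV$ solves (9) with $R,J$ replaced by $\partial_jR-\partial_jV,\ \partial_jJ$. By (13),
$$y\lesssim t\|\chi\nabla^2\vartheta\|+\|\nabla V\|+\|\nabla R\|.$$
Let $R'$ be the right side of (9). Pair $\partial_j$ of (9) with $\chi^2\partial_jV$ and sum over $j$. The first-order terms are symmetric, and
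$$(t+r)|\nabla\chi^2|+t|\nabla^2\chi^2|\lesssim\tilde\chi^2.$$
Integrating by parts, also in the term $\partial_jR'$, gives
$$t\|\chi\nabla^2\vartheta\|^2\lesssim\|\tilde\chi\nabla V\|^2+t^{-1}\|\chi R'\|\,(y+\|\nabla V\|).$$
Combining these bounds,
$$y^2\lesssim t\|\tilde\chi\nabla V\|^2+\|\chi R'\|(y+\|\nabla V\|)+\|\nabla V\|^2+\|\nabla R\|^2,$$
and (11) follows.

*Proof of (12).* Put $\rho=\operatorname{tr}H$ and $d=\operatorname{div}w$. Since $\operatorname{div}\operatorname{div}(A_0H)=c_1^2\Delta\rho$, equation (9) gives
$$\begin{aligned}
td+x\cdot\nabla\rho&=\operatorname{tr}R_1,\\
t\Delta(c_1^2\rho-\gamma\vartheta)+x\cdot\nabla d+d&=\operatorname{div}R_2,\\
t\big(\operatorname{div}(k_0\nabla\vartheta-J)-\gamma d\big)+x\cdot\nabla\vartheta&=R_3.
\end{aligned}$$
Multiply the first equation by $d$ and the second by $\rho$, add, and integrate. The terms containing $x$ combine to $x\cdot\nabla(\rho d)$, so
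$$t\int\big(d^2-c_1^2|\nabla\rho|^2+\gamma\nabla\rho\cdot\nabla\vartheta\big)=\int\big(2\rho d+d\operatorname{tr}R_1-R_2\cdot\nabla\rho\big).$$
Multiplying the third equation by $d$ and the second by $\vartheta$ gives, in the same way,
$$t\int\big(\gamma d^2+c_1^2\nabla\rho\cdot\nabla\vartheta-\gamma|\nabla\vartheta|^2-d\operatorname{div}(k_0\nabla\vartheta-J)\big)=\int\big(R_2\cdot\nabla\vartheta-R_3d-2\vartheta d\big).$$
Let $\mathcal Q$ be the right side of (12), $y_1=t^{1/2}\|d\|$ and $y_2=t^{1/2}\|\nabla\rho\|$. The first identity gives $y_2\lesssim y_1+\mathcal Q$. The second gives $|\gamma|y_1^2\lesssim \mathcal Q(y_1+y_2+\mathcal Q)$. As $|\gamma|\lesssim1$, we conclude that $|\gamma|(y_1+y_2)\lesssim \mathcal Q$. ∎

For the nonlinear solution, define
$$Z_m=E_m+\tau^{1/2}\sum_{|\alpha|\le m-1}\big(\|\nabla\theta_\alpha\|+\|\tilde\chi\nabla U_\alpha\|\big)+\tau\sum_{|\alpha|\le m-2}\|\chi\nabla^2U_\alpha\|.$$

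**Proposition 4.** *On $[0,T]$ we have $Z_m\lesssim E_m$ and*

$$|U|_{m-2}\lesssim\tau^{-3/4}E_m,\qquad|\nabla U|_{m-3}\lesssim\tau^{-1}E_m,\qquad\|\mathcal P_m\|\lesssim\tau^{-1}E_6E_m,\tag{14}$$

$$|\gamma|\,\|\mathcal DU_\alpha\|\lesssim\tau^{-1/2}E_m\qquad(|\alpha|\le m-2).\tag{15}$$

*Proof.* We first prove (14) with $Z$ in place of $E$.

For $r\ge a\tau$, the pointwise bounds follow from (7). For $r\le a\tau$, apply Agmon's inequality $\|F\|_{L^\infty}^2\lesssim\|\nabla F\|\|\nabla^2F\|$ to $\chi U_\alpha$ and to $\chi\nabla U_\alpha$.

Now consider a term $|U|_i|\nabla U|_j$ of $\mathcal P_m$. If $j\le3$, use $|\nabla U|_3\lesssim\tau^{-1}Z_6$. Otherwise $i\le4$. By (7), the $L^2$ norm of the term over $r\ge a\tau$ is then $O(\tau^{-1}E_6E_m)$. Its norm over $r\le a\tau$ is $O(\tau^{-3/4}Z_6\cdot\tau^{-1/2}Z_m)$. Hence $\|\mathcal P_m\|\lesssim\tau^{-1}Z_6Z_m$.

Let $t\ge1$. Substituting $t\partial_t=S-x\cdot\nabla$ in (6) shows that $U_\alpha$ solves (9) with
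$$R=SU_\alpha-t(0,f_\alpha,g_\alpha),\qquad J=-h_\alpha-\ell_\alpha.$$
By (8),
$$\|R\|+t\|h_\alpha\|\lesssim E_m+Z_6Z_m\qquad(|\alpha|\le m-1),$$
and the same bound holds in $H^1$ for $|\alpha|\le m-2$. The field $\ell_\alpha$ involves only $\nabla\theta_\beta$ with $|\beta|<|\alpha|$. So induction on $|\alpha|$, first in (10) and then in (11), gives
$$Z_m\lesssim E_m+Z_6Z_m.$$
For $t\le1$ we have $Z_m\lesssim E_m$ directly. Since $Z_6$ is continuous and $E_6\le\delta_1$, a continuity argument yields $Z_6\lesssim E_6$. Absorption then gives $Z_8\lesssim E_8$. This proves (14), and (15) now follows from (12). ∎

## 4. Energy estimates

Let
$$\mathcal E_m=\frac12\sum_{|\alpha|\le m}\sigma^{|\alpha|}\langle U_\alpha,U_\alpha\rangle\asymp E_m^2.$$
Since $\ell_\alpha$ is of lower order, we can fix $\sigma>0$ so small that its contribution is absorbed by the dissipation. Then (6) gives

$$\mathcal E_m'+cD_m^2\le\sum_{|\alpha|\le m}\sigma^{|\alpha|}\langle U_\alpha,N_\alpha\rangle.\tag{16}$$

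**Proposition 5.** *There is a uniform $C_0$ such that, on $[0,T]$,*
$$E_m(t)\le C_0\|U_0\|_{X^m}\exp\Big(C_0\int_0^t\frac{E_6(s)}{1+s}\,ds\Big).$$

*Proof.* Call a quantity *acceptable* if it is $O(E_6D_m^2+\tau^{-1}E_6E_m^2)$. By Young's inequality, $\tau^{-1/2}E_6E_mD_m$ is acceptable. We estimate the three parts of $\langle U_\alpha,N_\alpha\rangle$ using (14).

*The term $h$.* We have $|h_\alpha|\lesssim|U||\nabla\theta|_m+\mathcal P_m$. Thus $\int h_\alpha\cdot\nabla\theta_\alpha$ is acceptable.

*The term $g$.* We have
$$|g_\alpha-B\cdot\nabla U_\alpha|\lesssim\mathcal P_m+\sum_{i+j\le m,\ j\le m-1}|\nabla\theta|_i|\nabla U|_j.$$
The function $\mathcal P_m$ and the terms with $i\le3$ are $O(\tau^{-1}E_6E_m)$ in $L^2$. If $i\ge4$, then $j\le4$, and the integral against $|\theta_\alpha|$ is at most
$$\|\theta_\alpha\|_{L^6}\,D_m\,\big\||\nabla U|_4\big\|_{L^3}\lesssim E_6D_m^2.$$
In $\int\theta_\alpha B\cdot\nabla U_\alpha$ we integrate by parts. The result is acceptable, because $|B|\lesssim\tau^{-3/4}E_6$ and $|\nabla B|\lesssim\tau^{-1}E_6$.

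*The term $f$.* We have $f_\alpha=\tilde A\nabla G_\alpha+\tilde b\nabla\theta_\alpha+O(\mathcal P_m)$. The last two terms give acceptable integrals against $v_\alpha$. Since $\tilde A$ is symmetric and $\partial_tG_\alpha=\nabla v_\alpha$,
$$\int v_\alpha\cdot\tilde A\nabla G_\alpha=-\frac12\frac d{dt}\int\tilde AG_\alpha:G_\alpha+O\big(\|\nabla_{t,x}\tilde A\|_{L^\infty}E_m^2\big).$$
By the equations, $|\nabla_{t,x}\tilde A|\lesssim|\nabla U|_1\lesssim\tau^{-1}E_6$.

Therefore
$$\tilde{\mathcal E}_m=\mathcal E_m+\frac12\sum_{|\alpha|\le m}\sigma^{|\alpha|}\int\tilde AG_\alpha:G_\alpha\asymp E_m^2$$
satisfies $\tilde{\mathcal E}_m'\lesssim\tau^{-1}E_6\tilde{\mathcal E}_m$, after $E_6D_m^2$ is absorbed. Gronwall's lemma completes the proof. ∎

## 5. Polarization in the wave zone

In this section $t\ge1$. Define the shear and longitudinal subspaces
$$\mathcal S_\omega=\{(p\otimes\omega,p',0):p,p'\perp\omega\},\qquad \mathcal L_\omega=\{(p\otimes\omega,p',0):p,p'\parallel\omega\}.$$
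On the *wave zone* $r\ge at$, define a pointwise orthogonal projection $\Pi$ as follows.

- In case (a), $\Pi$ projects onto $\mathcal S_\omega$.
- In case (b), $\Pi$ projects onto $\mathcal S_\omega$ where $r/t$ is closer to $c_2$ than to $c_1$, and onto $\mathcal L_\omega$ elsewhere.

Put $\Pi^\perp=1-\Pi$. For $\Phi=(H,w,\vartheta)\in H^1$ with $\Omega\Phi\in L^2$, set
$$[\Phi]=\|\Phi\|+\|\Omega\Phi\|+t^{1/2}\|\Pi^\perp\partial_r\Phi\|_{L^2(r\ge at)},\qquad \mathcal M=E_8+\sum_{|\alpha|\le6}[U_\alpha].$$

**Lemma 6.** *In case (a),*

$$[\Phi]\lesssim\|\Phi\|+\|\Omega\Phi\|+t^{1/2}\|\mathcal D\Phi\|,\tag{17}$$

*and $\mathcal M\lesssim E_8/|\gamma|$. In case (b), $\mathcal M\lesssim E_8$.*

*Proof.* (a) Let $p=(\partial_rH)\omega$. Since $H$ is a gradient, the following identities hold up to errors of the type in (5):
$$\partial_rH=p\otimes\omega,\qquad\omega\cdot p=\partial_r\operatorname{tr}H,\qquad\omega\cdot\partial_rw=\operatorname{div}w.$$
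Hence $|\Pi^\perp\partial_r\Phi|\lesssim|\mathcal D\Phi|+r^{-1}(|\Phi|+|\Omega\Phi|)$. This proves (17), and (15) gives the bound for $\mathcal M$.

(b) Let $U_\alpha=(H,w,\vartheta)$ with $|\alpha|\le6$, and put $\lambda=r/t\ge a$. Write $\equiv$ for equality up to $O(t^{-1/2}E_8)$ in $L^2(r\ge at)$. Proposition 4 gives $\nabla\vartheta\equiv0$, and its proof gives $\|R\|\lesssim E_8$ in (9). By (5) and the first two equations of (9),
$$\partial_rH\equiv-\lambda^{-1}\partial_rw\otimes\omega,\qquad(A_0\partial_rH)\omega+\lambda\partial_rw\equiv0.$$
Split $\partial_rw=p_1+p_2$ with $p_1\parallel\omega$ and $p_2\perp\omega$. Since $(A_0(p_i\otimes\omega))\omega=c_i^2p_i$, we obtain
$$(\lambda-c_i^2/\lambda)\,p_i\equiv0,\qquad i=1,2.$$
Where $\Pi$ projects onto $\mathcal S_\omega$, we have $|\lambda-c_1^2/\lambda|\ge|\lambda-c_1|\gtrsim1$, so $p_1\equiv0$ there. Likewise $p_2\equiv0$ in the rest of the wave zone. Thus $\Pi^\perp\partial_rU_\alpha\equiv0$. ∎

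**Lemma 7.** *For $|\alpha|\le6$,*
$$|\langle\Phi,N_\alpha\rangle|\lesssim t^{-5/4}[\Phi]\,\mathcal M^2.$$

*Proof.* By (8) and Proposition 4,
$$\|N_\alpha\|_{L^2(r\le at)}\lesssim t^{-3/4}E_8\cdot t^{-1/2}E_8.$$
It remains to treat the wave zone. There we use mixed norms $L^p_rL^q_\omega$, with radial measure $r^2dr$.

The wave zone consists of at most two radial intervals of length $\gtrsim t$, on each of which $\Pi$ is independent of $r$. On such an interval, the fundamental theorem of calculus gives
$$\|F\|_{L^\infty_rL^2_\omega}^2\lesssim t^{-2}\big(t^{-1}\|F\|^2+\|F\|\|\partial_rF\|\big),$$
with all norms taken over the corresponding shell. Taking $F=\Pi^\perp\Phi$,

$$\|\Pi^\perp\Phi\|_{L^\infty_rL^2_\omega}\lesssim t^{-5/4}[\Phi].\tag{18}$$

*The heat equation.* We have $|\vartheta|\le|\Pi^\perp\Phi|$. By (8), (18) and $H^2(\mathbb S^2)\subset L^\infty$, the last component of $N_\alpha$ contributes at most
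$$C\|\vartheta\|_{L^\infty_rL^2_\omega}\big\||U|_6\big\|_{L^2_rL^\infty_\omega}\big\||\nabla U|_7\big\|\lesssim t^{-5/4}[\Phi]E_8^2.$$

*The momentum equation.* Write $f=\mathcal B(U,\nabla U)+f^{(3)}$, where $\mathcal B$ is bilinear and $f^{(3)}$ is of order three. In the wave zone, (7) gives
$$|f^{(3)}|_6\lesssim|U|_3|U|_6|\nabla U|_6\lesssim t^{-2}E_8|\nabla U|_6,$$
which is sufficient.

By (2), $\mathcal B$ is rotation equivariant. So $\hat\Gamma^\alpha\mathcal B(U,\nabla U)$ is a linear combination of terms $\mathcal B(V^1,\nabla V^2)$, where each $V^i=(H^i,w^i,\vartheta^i)$ is some $U_\beta$ with $|\beta|\le6$. Explicitly,
$$w\cdot\mathcal B(V^1,\nabla V^2)=\sum_jD^3\psi(0)\big[(w\otimes e_j,0),\ (H^1,\vartheta^1),\ \partial_j(H^2,\vartheta^2)\big].$$
Replace $\Phi$, $V^1$ and $\partial_jV^2$ here by $\Pi\Phi$, $\Pi V^1$ and $\omega_j\Pi\partial_rV^2$. The result has the form
$$D_G^3\psi(0)[p_0\otimes\omega,\ p_1\otimes\omega,\ p_2\otimes\omega].$$

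This expression vanishes. Indeed, for $p\perp\omega$, conjugation by the half-turn about $\omega$ sends $p\otimes\omega$ to $-p\otimes\omega$. By (2), the function $p\mapsto\psi(p\otimes\omega,0)$ is even on $\omega^\perp$, so its third derivative at $0$ is zero. This covers $\mathcal S_\omega$. The subspace $\mathcal L_\omega$ occurs only in case (b), where the expression is a multiple of $\nu=0$.

Together with (5), this cancellation gives
$$\begin{aligned}|w\cdot\mathcal B(V^1,\nabla V^2)|\lesssim{}&\big(|\Pi^\perp\Phi||V^1|+|\Phi||\Pi^\perp V^1|\big)|\nabla V^2|\\&+|\Phi||V^1|\big(|\Pi^\perp\partial_rV^2|+t^{-1}|V^2|_1\big).\end{aligned}$$
In the first line, apply (18) to the projected factor. Put the other two factors in $L^2_rL^4_\omega$, using $H^1(\mathbb S^2)\subset L^4$. The integral is $O(t^{-5/4}[\Phi]\mathcal M^2)$.

In the second line, (7) gives $|V^1|\lesssim t^{-1}E_8$. The integral is therefore $O(t^{-3/2}\|\Phi\|\mathcal M^2)$. ∎

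## 6. Proof of Theorem 1

**Global existence.** Let $M_*=M/|\gamma|$ in case (a) and $M_*=M$ in case (b). The hypothesis implies $M_*\le e^{c_0/\varepsilon}$ and $\varepsilon\le c_0/\log2$.

Suppose that $E_6\le A\varepsilon$ on $[0,T]$. We choose the large constant $A$ first and $c_0$ afterwards. In particular, we may assume $A\varepsilon\le\delta_1$ and $C_0A\varepsilon\le1/24$. Proposition 5 gives
$$E_6(t)\le C_0\varepsilon(1+t)^{C_0A\varepsilon},\qquad E_8(t)\le C_0M(1+t)^{1/24}.$$
Thus $E_6\le2C_0\varepsilon$ up to the time
$$T_1=2^{1/(C_0A\varepsilon)}-1.$$
For $t\ge T_1$, Lemma 6 gives $\mathcal M\lesssim M_*t^{1/24}$. By (16) and Lemma 7,
$$\mathcal E_6'\lesssim t^{-5/4}\mathcal M^3\lesssim M_*^3\,t^{-9/8}.$$
Consequently, on all of $[0,T]$,
$$E_6^2\le C_2\big(\varepsilon^2+e^{3c_0/\varepsilon}T_1^{-1/8}\big),$$
where $C_2\geq4C_0^2$ does not depend on $A$.

Take $A=2\sqrt{2C_2}$. Then take $c_0$ so small that $e^{3c_0/\varepsilon}T_1^{-1/8}\le\varepsilon^2$ whenever $\varepsilon\le c_0/\log2$. We obtain $E_6\le A\varepsilon/2$. By continuity and the local theory, the solution is global and $E_6\le A\varepsilon$ for all time. The decay estimates follow from (14) and (15) with $m=6$.

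**Scattering.** Let $\gamma\ne0$. Under either hypothesis, we may now use Lemmas 6 and 7 with the projection $\Pi$ of case (a). Constants $C'$ may depend on $\gamma$ and $M$.

Let $\mathbb P$ be the Leray projection, $U^s=(\nabla\mathbb Pu,\mathbb Pv,0)$ and $U^p=U-U^s$. This decomposition is orthogonal for $\langle\cdot,\cdot\rangle$ and commutes with $L$ and $\Omega$. On the shear subspace, $e^{tL}$ is the unitary wave group of speed $c_2$.

Put $F(t)=e^{-tL}U^s(t)$. For $1\le t_1\le t_2$, let $\Phi(t)=e^{tL}(F(t_2)-F(t_1))$. Then $\mathcal D\Phi=0$, so $[\Phi]\lesssim\varepsilon$ by (17). Lemma 7 gives

$$\|F(t_2)-F(t_1)\|^2\asymp\int_{t_1}^{t_2}\langle\Phi,N\rangle\,dt\le C't_1^{-1/6}.\tag{19}$$

So $F(t)$ converges in $L^2$, and its limit defines $u^+$.

Next let $P_\lambda$ be the Fourier projection onto $|\xi|\le\lambda$. By (15) and (17), $[P_\lambda U^p]\le C'$ uniformly in $t$ and $\lambda$. Since $L$ is dissipative, Lemma 7 gives

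$$\|P_\lambda U^p(t_2)\|^2\le C\|P_\lambda U^p(t_1)\|^2+C't_1^{-1/6}.\tag{20}$$

Also
$$\|(1-P_\lambda)U^p(t_2)\|\lesssim\lambda^{-1}\|\mathcal DU(t_2)\|\to0\qquad(t_2\to\infty).$$
Let $t_2\to\infty$, then $\lambda\to0$, then $t_1\to\infty$. This shows that $\|U^p(t)\|\to0$.

**General data.** Schwartz data are dense for the $X^8$ norm: truncate the Fourier transform of $(u_0,u_1,\theta_0)$ smoothly to an annulus, then mollify it. We may choose approximations obeying the same bounds $\varepsilon$ and $M$.

On bounded time intervals the corresponding solutions are bounded in $H^8$ and Cauchy in $L^2$, so they converge in $C([0,T];H^7)$. The limit solves (3) and inherits the decay estimates, (19) and (20). Scattering follows as above. ∎

## 7. Proof of Theorem 2

Choose $\varphi_0\in C_c^\infty((\frac12,2))$ with $(r\varphi_0)'(1)=-\operatorname{sgn}\nu$, and set $u_1=\varphi_0'(r)\,\omega$. Let $T=e^{C_1/\varepsilon}$, where $C_1\ge1$ will be chosen at the end. For small $\varepsilon$,

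$$|\gamma|T^2\le\varepsilon^2.\tag{21}$$

Suppose that a solution exists on $[0,T]$. We show that two outgoing characteristics cross. Implicit constants below are independent of $\varepsilon$, $\gamma$ and $C_1$.

### The radial equations

By uniqueness the solution is radial: $u=\phi(t,r)\,\omega$. From now on $v=\phi_t$ is a scalar. With $\kappa=\phi/r$ and $\rho=\operatorname{div}u$,
$$G=\kappa I+(\rho-3\kappa)\,\omega\otimes\omega,\qquad r\kappa_r=\rho-3\kappa,\qquad r\kappa_t=v,\qquad r\rho_t=rv_r+2v.$$
Since $F$ is symmetric positive definite, $\operatorname{tr}\sqrt{F^TF}-3=\rho$, and the derivative of this function with respect to $F$ is $I$. So (1), (4) becomes
$$u_{tt}=\operatorname{div}W'(G)-\gamma\nabla\theta,\qquad\theta_t+\gamma(1+\theta)\rho_t=\Delta\theta.$$
By adding null Lagrangians, we may assume $W(0)=0$, $W'(0)=0$ and $W\asymp|G|^2$. The identity
$$\frac d{dt}\int\Big(\frac{v^2}2+W+\theta-\log(1+\theta)\Big)=-\int\frac{|\nabla\theta|^2}{(1+\theta)^2}$$
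then gives $\|U(t)\|\lesssim\varepsilon$. Put $\varphi=-\int_r^\infty v\,ds$. The Cauchy–Schwarz inequality, applied to $v$ and to $\phi_r$, gives

$$|\varphi|\lesssim\varepsilon r^{-1/2},\qquad|\kappa|\lesssim\varepsilon r^{-3/2}.\tag{22}$$

By (2), $W'(G)=s_2I+(s_1-s_2)\,\omega\otimes\omega$ with smooth functions $s_i(\rho,\kappa)$. Define
$$c^2=\partial_\rho s_1,\qquad P=\int_0^\rho c^2(\rho',\kappa)\,d\rho',\qquad\eta=\int_0^\rho c(\rho',\kappa)\,d\rho'.$$
For $\delta$ small we have $c_1/2\le c\le2c_1$, and

$$c=c_1+\frac{\nu}{2c_1}\rho+O(\rho^2+|\kappa|).\tag{23}$$

The momentum equation is $v_t=\partial_rs_1+2(s_1-s_2)/r-\gamma\theta_r$. Its linear part is $c_1^2\rho_r-\gamma\theta_r$. Using $r\kappa_r=\rho-3\kappa$ and $P_\kappa=O(\rho)$, we get
$$v_t=c^2\rho_r-\gamma\theta_r+O\Big(\frac{\rho^2+\kappa^2}{r}\Big)=\partial_r(P-\gamma\theta)+O\Big(\frac{\rho^2+\kappa^2}{r}\Big).$$
Integrating in $r$ and using the $L^2$ bound gives $\varphi_t=P-\gamma\theta+O(\varepsilon^2r^{-3})$. Hence $z=rv+\varphi$ satisfies
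$$z_r=r\rho_t,\qquad z_t=rc^2\rho_r+P-\gamma(r\theta)_r+O(\rho^2+\kappa^2+\varepsilon^2r^{-3}).$$
Set $R_\pm=r\eta\mp z$ and $\partial_\pm=\partial_t\pm c\,\partial_r$. Since $c\eta-P=O(\rho^2)$ and $\eta_\kappa=O(\rho)$,

$$\partial_\pm R_\pm=\pm\gamma(r\theta)_r+O(\rho^2+\kappa^2+v^2+\varepsilon^2r^{-3}).\tag{24}$$

### The thermal term

Let $X_1<X_2$ be the outgoing characteristics, $X_i'=c$, with $X_i(0)=i$. They cannot meet, because $c$ is $C^1$. Both lie in
$$\mathcal R=\{0\le t\le T,\ \ X_1(t)\le r\le2+4c_1T-2c_1t\}.$$
Backward characteristics of both families from points of $\mathcal R$ stay in $\mathcal R$. In this region $1\le r\lesssim T$.

We have no pointwise bound for $\theta_r$. In the spirit of Dafermos and Hsiao [2], we write it as a derivative along characteristics. The energy density $e=v^2/2+W+\theta$ satisfies
$$e_t=r^{-2}\partial_r\Big(r^2\big[\theta_r+(s_1-\gamma(1+\theta))v\big]\Big).$$
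Let $\Psi=r^{-1}\int_0^re\,s^2ds$. Since $|U|\le\delta$,
$$\Psi=O(r^2),\qquad\Psi_r=O(r),\qquad\Psi_t=r\theta_r+O(r).$$
So $(r\theta)_r=\partial_\pm\Psi+O(r)$ in $\mathcal R$. By (21), the integral of $\gamma(r\theta)_r$ along any characteristic segment in $\mathcal R$ is $O(|\gamma|T^2)=O(\varepsilon^2)$.

### Crossing of characteristics

Initially $R_\pm=\mp\varepsilon(r\varphi_0)'$, so $|R_\pm|\le C_3\varepsilon$ at $t=0$. As long as $|R_\pm|\le2C_3\varepsilon$ in $\mathcal R$, the definitions and (22) give
$$|\rho|+|\kappa|+|v|\lesssim\varepsilon/r.$$
The error in (24) is then $O(\varepsilon^2r^{-2})$. Its integral along a characteristic of either family is $O(\varepsilon^2)$, because $|dr/dt|\ge c_1/2$ and $r\ge1$. By continuity, the bound $|R_\pm|\le2C_3\varepsilon$ holds throughout $\mathcal R$, and each $R_\pm$ changes by $O(\varepsilon^2)$ along its characteristics.

For $t\ge t_0=2/c_1$ we have $X_i\ge2$ and $X_i\asymp t$. The incoming characteristic through $(t,X_i(t))$ therefore starts outside the support of $\varphi_0$, so $R_-=O(\varepsilon^2)$ at that point. Also
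$$R_+=\varepsilon\operatorname{sgn}\nu+O(\varepsilon^2)\ \text{ on }X_1,\qquad R_+=O(\varepsilon^2)\ \text{ on }X_2.$$
Since $R_++R_-=2r\eta$, formulas (22) and (23) give
$$c=c_1+\frac{\nu(R_++R_-)}{4c_1^2r}+O(\varepsilon r^{-3/2}).$$
Thus, for small $\varepsilon$ and some $c'>0$,
$$(X_2-X_1)'\le-c'\varepsilon\,t^{-1}+C\varepsilon\,t^{-3/2}\qquad(t\ge t_0).$$
Integrating from $t_0$ to $T=e^{C_1/\varepsilon}$,
$$X_2(T)-X_1(T)\le C-c'C_1.$$
For $C_1$ large this is negative, a contradiction. ∎
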